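\documentclass[letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{pro}{Proposition}
\newtheorem{lem}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\D}{\mathcal D}
\newcommand{\U}{\mathcal U}
\newcommand{\Prob}{\mathbb P}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\nin}{n_{\mathrm{in}}}

\title{Suppression of blow-up in Patlak-Keller-Segel by arbitrarily weak flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the parabolic-elliptic Patlak-Keller-Segel model in $\R^2$ and $\T^2$, advected by an incompressible flow. Prescribed flows are known to prevent blow-up when their amplitude is large. We show that no size is needed in the scale-invariant norm: for every initial density, of any mass, there is a flow of arbitrarily small kinetic energy for which the solution is smooth for all time. Moreover, suppression is typical. For a Baire-generic flow of finite energy, a generic initial density gives a global solution. On the plane the exponent is sharp: for every flow bounded in $L^p$ with $p>2$, blow-up occurs on an open set of data. The mechanism is different from enhanced dissipation. A weak flow can carry a concentrated aggregate faster than its tail can follow, and the aggregate evaporates.
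\end{abstract}

\setcounter{tocdepth}{1}
{\small\tableofcontents}

\section{Introduction}
Let $\Omega$ be $\R^2$ or $\T^2=(\R/2\pi\mathbb Z)^2$. We study
\begin{equation}\label{PKS}
\left\{\begin{array}{l}
\partial_t n+u\cdot\nabla n+\nabla\cdot(n\nabla c)=\Delta n,\\
-\Delta c=n-\bar n,\\
n(0)=\nin\ge0,
\end{array}\right.
\end{equation}
where $u(t,x)$ is a given divergence-free field. On the torus $\bar n$ is the mean of $n$. On the plane $\bar n=0$ and $\nabla c=-\frac{x}{2\pi|x|^2}*n$. The system describes cells of density $n$, carried by a fluid and attracted by a chemical $c$ which they produce. The mass $\int n$ is conserved. On the plane, the scaling
\begin{equation}\label{scaling}
n\mapsto \ell^2n(\ell^2t,\ell x),\qquad u\mapsto \ell u(\ell^2t,\ell x)
\end{equation}
preserves the equation, the mass, and the kinetic energy $\frac12\norm u_{L^2}^2$.

For $u=0$ on $\R^2$, the solution is global exactly when the mass is at most $8\pi$ \cite{BDP,BCM,Wei}. Above this value there is a collapse which is stable under perturbation of the data \cite{RS,CGMN}. Flows bounded in $H^1$ cannot cause blow-up at mass at most $8\pi$ \cite{WWZ}.

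Kiselev and Xu \cite{KX} proved that flows can prevent blow-up, using in particular the relaxation-enhancing flows of \cite{CKRZ}. Bedrossian and He \cite{BH} showed that shear flows suffice in two dimensions. Later work covers cellular flows \cite{IXZ}, hyperbolic flows \cite{HT,HTZ}, and Navier-Stokes flows near Couette flow \cite{ZZZ,CWW}. In all these results the flow has a special structure, and its amplitude is taken large depending on the initial data.

The closest result to ours is that of Hu, Kiselev and Yao \cite{HKY}. They proved global regularity when $u$ is generated from $n$ by Darcy's law, with any nonzero buoyancy. There the coupling constant may be small, but $u$ scales like $n$. It therefore dominates $\nabla c$ at small scales, and its kinetic energy is only bounded in terms of $\norm n_{L^2}$.

This leaves three basic questions. Must the flow be strong? Must it be special? Can one flow serve for data of all sizes? We answer them in two dimensions.

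Let $\D$ be the set of nonnegative continuous integrable functions on $\Omega$ (vanishing at infinity if $\Omega=\R^2$), with the metric of $L^1\cap L^\infty$. For $2\le p\le\infty$, let $\U^p$ be the Banach space of bounded continuous maps from $[0,\infty)$ to divergence-free fields in $L^p(\Omega)$, with norm $\sup_t\norm{u(t)}_p$. For $u\in\U^p$ and $\nin\in\D$, \eqref{PKS} has a unique maximal bounded solution. Its lifespan is denoted by $T_*(u,\nin)$; see Lemma \ref{lem:local}.

\begin{theorem}\label{thm:weak}
Let $M,\epsilon>0$. For every $\nin\in\D$ of mass at most $M$ there is $u\in\U^2$, smooth for $t>0$, with
\[
\sup_{t\ge0}\big(\norm{u(t)}_{L^2}+\norm{\nabla u(t)}_{L^1}\big)\le\epsilon,
\]
for which the solution of \eqref{PKS} is global and smooth for $t>0$. With $C=C(M,\epsilon)$ independent of $\nin$,
\[
\norm{n(t)}_{L^\infty}\le C/t\quad\text{on }\R^2,\qquad \norm{n(t)}_{L^\infty}\le C(1+1/t)\quad\text{on }\T^2 .
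\]
\end{theorem}

The flow is given by the explicit formula \eqref{U} below. The same construction works near any background flow, and this gives the next result.

\begin{theorem}\label{thm:generic}
Let $\Omega=\R^2$ or $\T^2$.
\begin{itemize}
\item[(a)] For every $\nin\in\D$, the flows with $T_*(u,\nin)=\infty$ form a dense $G_\delta$ subset of $\U^2$.
\item[(b)] There is a dense $G_\delta$ set $\mathcal G\subset\U^2$ such that, for each $u\in\mathcal G$, the data with $T_*(u,\nin)=\infty$ form a dense $G_\delta$ subset of $\D$.
\end{itemize}
\end{theorem}

In particular, a single flow of arbitrarily small energy prevents blow-up for a generic initial density, with no restriction on its mass or size. On the plane, every datum of mass above $8\pi$ blows up once this flow is removed. Both parts of Theorem \ref{thm:generic} fail on the plane for every exponent larger than $2$.

\begin{theorem}\label{thm:sharp}
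Let $\Omega=\R^2$ and $2<p\le\infty$. There is $\delta=\delta(p)>0$ such that the following hold.
\begin{itemize}
\item[(a)] Every $f\in\D$ with $8\pi<\int f<8\pi+\delta$ has a neighborhood $\mathcal N\subset\D$ and a number $\eta>0$ such that $T_*(u,\nin)<\infty$ whenever $\nin\in\mathcal N$ and $\norm u_{\U^p}\le\eta$.
\item[(b)] For every $u\in\U^p$, of any size, there is a nonempty open set of data with $T_*(u,\nin)<\infty$.
\end{itemize}
\end{theorem}

\begin{remark}
For bounded flows, persistence of blow-up follows from the virial identity; see \cite{Winkler} for results on bounded domains. For $p<\infty$ that argument does not close, because $u$ may be large exactly where $n$ concentrates. Theorem \ref{thm:weak} shows that this obstruction is real at $p=2$.
\end{remark}

\begin{remark}
Genericity is meant in the sense of Baire, and we make no claim about almost every flow or datum. The flows are not required to solve a fluid equation. The constant $C(M,\epsilon)$ comes from compactness and is not explicit. The corresponding questions in three dimensions remain open.
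\end{remark}

We now describe the proofs. In Theorem \ref{thm:weak}, each pair of cells generates a small vortex dipole whose size is their distance. A dipole of size $r$ and speed $1/r$ has energy independent of $r$, so the total energy is controlled by the mass. The dipoles push an aggregate of size $\lambda$ in a fixed direction at speed comparable to $1/\lambda$. Diffusion keeps moving some mass into the tail of the aggregate, where the drift is too weak to keep up, and that mass is left behind. We turn this into a Liouville theorem for ancient solutions. The argument uses a minimal counterexample in the spirit of Kenig and Merle \cite{KM}, and a version of the doubling lemma of Pol\'a\v cik, Quittner and Souplet \cite{PQS}. Symmetrization over triples of particles, used in Lemma \ref{lem:U}, has been applied to Keller-Segel in \cite{FT}.

For Theorem \ref{thm:sharp} we follow the largest Gaussian-weighted mass at each scale. Gaussian weights were used by Wei \cite{Wei} to prove a monotonicity formula. We need a two-sided version, which shows that the collapse departs from the self-similar rate by at most a small power of the scale. A subcritical flow is then negligible. For radial solutions with $u=0$, the exact rate is known \cite{Miz}.

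\subsection{Notations}
We write $\norm\cdot_p$ for the $L^p$ norm in space, $B(x,r)$ for a ball, and $e_1=(1,0)$. The constant $C$ may change from line to line. We set
\[
\lambda(t)=\norm{n(t)}_\infty^{-1/2},\qquad If(x)=\int_{\R^2}\frac{|f(y)|}{|x-y|}\,dy .
\]
Splitting the integral at a suitable radius gives
\begin{equation}\label{Riesz}
\norm{If}_\infty\le C\norm f_1^{1/2}\norm f_\infty^{1/2}.
\end{equation}
Functions on $\T^2$ are identified with periodic functions on $\R^2$.

\section{Proof of Theorem \ref{thm:weak}}
\subsection{Outline of the proof}
Fix a smooth compactly supported $f\ge0$ on $[0,\infty)$ with $f(r)=r$ on $[0,2]$ and $f'(r)\ge-1/(2r)$. It exists because $\int^\infty dr/r=\infty$. In polar coordinates let $H=f(r)\sin\varphi$ and $\psi=(\partial_2H,-\partial_1H)$. Then $\psi$ is smooth, divergence-free, and supported in some ball $B(0,L)$. Since $\psi_1=f'\sin^2\varphi+(f/r)\cos^2\varphi$,
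\begin{equation}\label{psi}
\psi(x)=e_1\ \text{ for }|x|\le2,\qquad \psi_1(x)\ge-\frac1{2|x|}\ \text{ for all }x\ne0 .
\end{equation}
With $r_0=\infty$ on the plane and $r_0=1/L$ on the torus, define
\begin{equation}\label{U}
U[n](x)=\iint_{\substack{y,z\in\R^2\\|y-z|<r_0}}\frac1{|y-z|}\,\psi\Big(\frac{x-y}{|y-z|}\Big)\,n(y)n(z)\,dy\,dz .
\end{equation}

\begin{lem}\label{lem:U}
Let $0\le n\in L^1\cap L^\infty$ have mass at most $M$.
\begin{itemize}
\item[(a)] $U[n]$ is divergence-free, and $\norm{U[n]}_2+\norm{\nabla U[n]}_1\le C_\psi M^2$.
\item[(b)] The kernel in \eqref{U} is bounded by $C/\max(|x-y|,|x-z|)$. Hence $\norm{\nabla c}_\infty+\norm{U[n]}_\infty\le C(M)\norm n_\infty^{1/2}$, and on the plane $|\nabla c|+|U[n]|\le C(M)\,In$.
\item[(c)] On the plane,
\[
\int nU_1[n]\,dx\ge\frac13\iiint\frac{n(x)n(y)n(z)}{\operatorname{diam}\{x,y,z\}}\,dx\,dy\,dz .
\]
\end{itemize}
\end{lem}
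\begin{proof}
Both norms in (a) are invariant under $\psi\mapsto r^{-1}\psi((\cdot-y)/r)$, so (a) follows from Minkowski's inequality. On the support of the kernel, $|x-y|\le L|y-z|$ and $|x-z|\le(L+1)|y-z|$. Together with \eqref{Riesz} this gives (b).

For (c), consider a triangle with side lengths $d_1\le d_2\le d_3$, so that $d_3\le2d_2$. Sum the first component of the kernel over the six ways of naming its vertices $x,y,z$. In four of them, $yz$ is one of the two longer sides. Then $|x-y|\le2|y-z|$, and the kernel equals $1/|y-z|\ge1/d_3$. In the other two, $|x-y|\ge d_2$, and by \eqref{psi} the kernel is at least $-1/(2d_2)\ge-1/d_3$. The sum is at least $2/d_3$. Symmetrizing the integral gives (c).
\end{proof}

Fix $\mu>0$ and a background flow $v\in\U^\infty$. Consider the closed system
\begin{equation}\label{closed}
\partial_tn+\nabla\cdot(nb)=\Delta n,\qquad b=\nabla c+\mu U[n]+v .
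\end{equation}
The bilinear map underlying $U$ commutes with translations. It is bounded from $(L^1\cap L^\infty)^2$ to $L^\infty$, and from $(L^1)^2$ to $L^2$. The usual contraction argument for Duhamel's formula therefore gives a unique local solution, continuous in time with values in $\D$. It conserves mass and continues as long as it is bounded.

If $v=0$, the solution is smooth for $t>0$, with derivatives controlled by the mass, the supremum and the elapsed time. Since $\nabla\cdot b\ge-n$, the maximum principle then gives $\frac d{dt}\norm n_\infty\le\norm n_\infty^2$, that is,
\begin{equation}\label{growth}
\lambda(t)^2\ge\lambda(s)^2-(t-s),\qquad s\le t .
\end{equation}

\begin{pro}\label{pro:closed}
If $\nin\in\D$ has mass at most $M$ and $\norm v_{\U^\infty}\le V$, then the solution of \eqref{closed} is global, and $\norm{n(t)}_\infty\le C(M,\mu,V)(1+1/t)$.
\end{pro}

Theorem \ref{thm:weak} follows by taking $v=0$, $\mu=\epsilon/(C_\psi M^2)$ and $u=\mu U[n]$. On the plane, \eqref{closed} with $v=0$ is invariant under \eqref{scaling}, which improves the bound to $C/t$.

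By an \emph{ancient solution} we mean a nonzero, nonnegative solution of \eqref{closed} on $(-\infty,0]\times\R^2$, with $v=0$, which is bounded in $L^1\cap L^\infty$ uniformly in time. Such a solution is smooth, has bounded derivatives, and has constant mass. We will deduce Proposition \ref{pro:closed} from the following statement.

\begin{pro}\label{pro:Liouville}
For every $\mu>0$, there are no ancient solutions.
\end{pro}

\subsection{Reduction to ancient solutions}
\begin{lem}\label{lem:compact}
Let $n_k\ge0$ solve \eqref{closed} for $-k\le t\le0$, either on the plane or on rescaled tori whose period and cutoff $r_0$ tend to infinity. Suppose that the masses are bounded, $n_k\le4$, $n_k(0,0)\ge\frac12$, and $\norm{v_k}_\infty\to0$. Then a subsequence converges locally uniformly on $(-\infty,0]\times\R^2$ to an ancient solution.
\end{lem}
\begin{proof}
The drifts $b_k$ are uniformly bounded by Lemma \ref{lem:U}(b). Duhamel's formula then gives uniform H\"older bounds on $n_k$ for $-k+1\le t\le0$. A subsequence converges locally uniformly to a nonzero limit $n$, whose mass is bounded by Fatou's lemma.

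For $|x|\le\rho/2$, the mass outside $B(0,\rho)$ contributes $O(1/\rho)$ to $b_k(x)$, again by Lemma \ref{lem:U}(b). The contribution of the mass inside $B(0,\rho)$ converges. On the tori we use here that the kernel of $\nabla c$ differs from the planar one, on the fundamental cell, by $O(1/\text{period})$. Hence $b_k\to\nabla c+\mu U[n]$ locally uniformly, and $n$ solves the equation.
\end{proof}

Call a time $s$ \emph{$N$-good} if $\lambda\ge\lambda(s)/2$ on $[s-N\lambda(s)^2,s]$.

\begin{lem}\label{lem:select}
Let $\lambda$ be continuous and positive on $[t-2N\lambda(t)^2,t]$. There is an $N$-good time $s\le t$ with
\[
\lambda(s)\le\lambda(t),\qquad t-s\le2N\lambda(t)^2,\qquad\int_s^t\frac{d\sigma}{\lambda(\sigma)}\le4N\lambda(t).
\]
\end{lem}
\begin{proof}
Set $t_0=t$. If $t_j$ is not $N$-good, let $t_{j+1}$ be the last time before $t_j$ at which $\lambda=\lambda(t_j)/2$. Then $t_j-t_{j+1}\le N\lambda(t_j)^2$, and $\lambda\ge\lambda(t_j)/2$ on $[t_{j+1},t_j]$. The process stops because $\lambda$ has a positive minimum. Summing geometric series gives the bounds.
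\end{proof}

\begin{proof}[Proposition \ref{pro:Liouville} implies Proposition \ref{pro:closed}]
If the bound fails, there are solutions $n_k$ and times $t_k$ in their lifespans with $\lambda_k(t_k)^2\le k^{-2}\min(1,t_k)$. For $k\ge3$, Lemma \ref{lem:select} gives a $k$-good time $s_k$ with $\lambda_k(s_k)\le1/k$. Rescale by $\ell=\lambda_k(s_k)$ around time $s_k$ and a maximum point of $n_k(s_k)$. The rescaled background flows are bounded by $V/k$. Lemma \ref{lem:compact} now produces an ancient solution, a contradiction. The bound implies global existence.
\end{proof}

\subsection{The ancient solution of minimal mass}
Suppose that ancient solutions exist, and let $m$ be the infimum of their masses. Take a minimizing sequence and rescale each member to have supremum $1$. Translate a space-time point where its value is at least $\frac12$ to $(0,0)$, and discard later times. Lemma \ref{lem:compact} and Fatou's lemma give an ancient solution $n$ of mass $m>0$ with $n\le1$. We fix this solution. Note that $\lambda\ge1$, and that for some $\beta$,
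\begin{equation}\label{beta}
\norm{b(t)}_\infty\le\beta/\lambda(t).
\end{equation}

The drift is bounded and Lipschitz. For any starting time $s\le0$, let $Z_t$ solve
\[
dZ_t=b(t,Z_t)\,dt+dw_t,
\]
where $w$ is Brownian motion with generator $\Delta$, and $Z_s$ is independent of $w$ with density $n(s)/m$. By uniqueness for the linear Fokker-Planck equation, $Z_t$ has density $n(t)/m$ for all $t\in[s,0]$. We write $Z^1,w^1$ for the first components.

\begin{lem}\label{lem:tight}
For every $\eta>0$ there are $R$ and points $\xi(t)\in\R^2$ such that
\begin{equation}\label{tight}
\int_{|x-\xi(t)|>R\lambda(t)}n(t,x)\,dx\le\eta m\qquad\text{for all }t\le0 .
\end{equation}
\end{lem}
\begin{proof}
We claim that for some $N$, at every $N$-good time $s$, some ball of radius $N\lambda(s)$ contains mass at least $(1-\eta/2)m$. Otherwise take a counterexample for each $N=k$, and rescale by $\lambda(s)$ around a maximum point. Lemma \ref{lem:compact} gives an ancient solution of mass at most $(1-\eta/2)m$, which contradicts the definition of $m$.

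Given $t$, choose $s$ by Lemma \ref{lem:select}, and let $\xi(t)$ be the center of the corresponding ball. By \eqref{beta},
\[
|Z_t-Z_s|\le4N\beta\lambda(t)+|w_t-w_s|,\qquad t-s\le2N\lambda(t)^2 .
\]
For $R$ large, it follows that $\Prob(|Z_t-\xi(t)|>R\lambda(t))\le\eta$.
\end{proof}

By antisymmetry, $\int n\nabla c=0$. Lemma \ref{lem:U}(c) and Lemma \ref{lem:tight} with $\eta=\frac12$ therefore give $\gamma>0$ such that
\begin{equation}\label{gamma}
\frac1m\int n\,b_1\,dx\ge\frac\gamma{\lambda(t)}\qquad\text{for all }t\le0 .
\end{equation}
Now take a smaller $\eta$, with its $R$ and $\xi(t)$. Split $n$ into its parts inside and outside $B(\xi(t),R\lambda(t))$. For $R'>R$, Lemma \ref{lem:U}(b) and \eqref{Riesz} give
\[
|b(t,x)|\le\frac C{\lambda(t)}\Big(\frac1{R'-R}+\eta^{1/2}\Big)\qquad\text{if }|x-\xi(t)|\ge R'\lambda(t).
\]
We fix $\eta\le\gamma/(8\beta)$ small, and then $R'\ge1$ large, so that
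\begin{equation}\label{far}
|b(t,x)|\le\frac\gamma{16\lambda(t)}\qquad\text{if }|x-\xi(t)|\ge R'\lambda(t).
\end{equation}

\subsection{Evaporation}
We first show that the core of the solution moves faster than the drift in \eqref{far}. For a fixed starting time $s$, write $S(t)=\int_s^td\sigma/\lambda(\sigma)$.

\begin{lem}\label{lem:move}
There is $C_1$ such that, whenever $\lambda\le\ell$ on $[s,t]$,
\[
\xi_1(t)-\xi_1(s)\ge\frac\gamma4S(t)-C_1\ell .
\]
\end{lem}
\begin{proof}
Let $S=S(t)$ and $Y=\int_s^tb_1(\sigma,Z_\sigma)\,d\sigma$. By \eqref{beta} and \eqref{gamma}, $Y\le\beta S$ and $\mathbb EY\ge\gamma S$. Hence $\Prob(Y\ge\gamma S/2)\ge\gamma/(2\beta)$.

By \eqref{tight}, the probability that $|Z_s-\xi(s)|>R\ell$ or $|Z_t-\xi(t)|>R\ell$ is at most $\gamma/(4\beta)$. For $C$ large, the probability that $w^1_t-w^1_s<-C\sqrt{t-s}$ is less than $\gamma/(4\beta)$. So some path with $Y\ge\gamma S/2$ avoids both events. It gives
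\[
\xi_1(t)-\xi_1(s)\ge\frac\gamma2S-C\sqrt{t-s}-2R\ell .
\]
Since $t-s\le\ell S$, Young's inequality completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pro:Liouville}]
There are a constant $Q$ and arbitrarily negative times $s$ such that
\[
\lambda\le\ell:=Q\lambda(s)\quad\text{on }[s,0].
\]
Indeed, if $\lambda$ is bounded, use $\lambda\ge1$. If it is unbounded, take times $s$ at which $\lambda(s)=\max_{[s,0]}\lambda$.

Fix such an $s$ with $|s|\ge\lambda(0)^2$, and let $s'=s+\lambda(s)^2/2$. By \eqref{growth}, $s'\le0$ and $\lambda\ge\lambda(s)/\sqrt2$ on $[s,s']$. In particular $S(s')\le\ell$.

Set $K=R+\beta+C_1+R'+2$. Let $E$ be the event on which
\[
|Z_s-\xi(s)|\le R\ell,\qquad w^1_{s'}-w^1_s\le-K\ell,\qquad
w^1_t-w^1_{s'}\le\ell+\frac{\gamma(t-s')}{16\ell}\ \text{ for all }t\ge s' .
\]
The three conditions are independent, and the last has probability $1-e^{-\gamma/16}$. By Brownian scaling, $\Prob(E)\ge q$ for some $q>0$ independent of $s$.

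Define the barrier
\[
z(t)=\xi_1(s)+\frac\gamma8S(t)-(C_1+R')\ell .
\]
By Lemma \ref{lem:move},
\begin{equation}\label{gap}
\xi_1(t)-z(t)\ge\frac\gamma8S(t)+R'\ell .
\end{equation}
Thus \eqref{far} applies wherever $x_1\le z(t)$. On $E$ we have $Z^1_{s'}\le\xi_1(s)-(C_1+R'+2)\ell$. As long as $Z^1$ stays below $z$ after time $s'$,
\[
Z^1_t\le Z^1_{s'}+\frac\gamma{16}S(t)+\ell+\frac{\gamma(t-s')}{16\ell}\le z(t)-\ell,
\]
because $(t-s')/\ell\le S(t)$. So on $E$ the particle never reaches the barrier.

At $t=0$, the right side of \eqref{gap} is at least $\gamma|s|/(8\ell)+\ell\ge(\gamma|s|/2)^{1/2}$. We conclude that
\[
\int_{x_1\le\xi_1(0)-(\gamma|s|/2)^{1/2}}n(0,x)\,dx\ge qm .
\]
Letting $s\to-\infty$ contradicts $n(0)\in L^1$. This proves Proposition \ref{pro:Liouville}, and with it Theorem \ref{thm:weak}.
\end{proof}

\section{Proof of Theorem \ref{thm:generic}}
By Lemma \ref{lem:local}(c), the set $G_T=\{(u,\nin):T_*(u,\nin)>T\}$ is open in $\U^2\times\D$. We show that, for fixed $\nin$, its section is dense in $\U^2$.

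Let $\tilde u\in\U^2$ and $\epsilon>0$. Mollifying $\tilde u$ in space gives $v\in\U^2\cap\U^\infty$ with $\norm{v(t)-\tilde u(t)}_2\le\epsilon$ for $t\le T+1$. Choose $\mu>0$ with $\mu C_\psi\norm\nin_1^2\le\epsilon$, and let $n$ be the global solution of \eqref{closed} from Proposition \ref{pro:closed}. The field
\[
\omega=v-\tilde u+\mu U[n]
\]
is divergence-free and continuous in time with values in $L^2$. Set $u(t)=\tilde u(t)+\omega(\min(t,T+1))$. Then $\norm{u-\tilde u}_{\U^2}\le2\epsilon$, and $n$ is a bounded solution of \eqref{PKS} with this flow on $[0,T+1]$. Hence $(u,\nin)\in G_T$.

Intersecting over integers $T$ and applying Baire's theorem proves (a).

For (b), choose a countable dense set $\{f_j\}\subset\D$. Let $\mathcal G$ be the intersection of the sets given by (a) for the data $f_j$. If $u\in\mathcal G$, then $\bigcap_{T\in\mathbb N}\{\nin:(u,\nin)\in G_T\}$ is a $G_\delta$ set which contains every $f_j$. \qed

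\section{Proof of Theorem \ref{thm:sharp}}
\subsection{Basic setting and bootstrap}
Let $n$ solve \eqref{PKS} on $\R^2$, with mass $8\pi<M\le8\pi+\delta$ and $\norm u_{\U^p}\le\eta$. We assume $\delta\le\frac12$. Constants $C$ in this section are universal unless indicated. For $s>0$ and $X\in\R^2$ let
\[
g(x)=e^{-|x-X|^2/4s},\qquad\theta(t,s,X)=\int g\,n(t)\,dx,\qquad\Theta(t,s)=\max_X\theta,\qquad D=8\pi-\Theta .
\]
The function $\theta$ is $C^1$. The function $\Theta$ is locally Lipschitz, and increases strictly in $s$ from $0$ to $M$. Define $\tau(t)$ and $a(t)$ by
\[
\Theta(t,\tau(t))=8\pi,\qquad a(t)=D(t,\tau(t)/2)>0 .
\]
We will see that $\tau$ behaves like the time remaining before blow-up. The number $a$ measures how far the mass at half that scale is from the critical value.

From now on $X$ is any maximizer for the given $(t,s)$. In particular,
\begin{equation}\label{center}
\int(x-X)\,g\,n\,dx=0 .
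\end{equation}
Let $d(x,y)$ be the distance from $X$ to the line through $x$ and $y$, and set
\[
P=s\,\partial_s\theta=\int\frac{|x-X|^2}{4s}\,g\,n\,dx,\qquad J=\iint d(x,y)^2g(x)g(y)\,n(x)n(y)\,dx\,dy .
\]
Since $d(x,y)\le|x-X|$, we have $0\le J\le4sP\Theta$.

\begin{lem}\label{lem:concave}
The function $\tau$ is locally Lipschitz, and
\begin{itemize}
\item[(a)] $0\le D\le M-\Theta\le\delta\tau/s$ for $s\le\tau$;
\item[(b)] $a\le D\le a\tau/s$ and $P\le2D$ for $s\le\tau/2$;
\item[(c)] $P\ge a$ for $s=\tau$.
\end{itemize}
Moreover, $\partial_s(sD)=D-P$ for almost every $s$.
\end{lem}
\begin{proof}
For (a), use the maximizer at scale $\tau$ as a competitor, together with $1-e^{-kr}\le k(1-e^{-r})$ for $k\ge1$ and $r\ge0$.

The map $s\mapsto se^{-r/s}$ is convex. Hence $W(s)=sD(t,s)$ is a minimum of concave functions, and $D-P$ is a supergradient of $W$ at $s$. Also $W(0+)=W(\tau)=0$ and $W(\tau/2)=a\tau/2$. Concavity gives $W\le a\tau$ on $(0,\tau]$, and
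\[
0=W(\tau)\le sD+(D-P)(\tau-s).
\]
These two facts and the monotonicity of $D$ give (b). The supergradient inequality at $\tau$, evaluated at $\tau/2$, gives (c).

Finally, concavity gives $|W(s)|\ge a|s-\tau|$ for $s\ge\tau/2$. Since $W$ is locally Lipschitz in $t$, so is $\tau$.
\end{proof}

Write $\tau_0=\tau(0)$ and $a_0=a(0)$. The bootstrap hypothesis on an interval $[0,t_1]$ is
\begin{equation}\label{H}
\eta\,\tau(t)^{1/2}\norm{n(t)}_\infty^{1/p}\le\delta\,a(t).\tag{H}
\end{equation}

\begin{pro}\label{pro:inertia}
For every $\nu\in(0,1)$ there is $\delta>0$ such that, if \eqref{H} holds on $[0,t_1]$, then on this interval
\[
\dot\tau\le-\tfrac12\ \text{ a.e.},\qquad a(t)\ge\tfrac12\,a_0\,(\tau(t)/\tau_0)^\nu .
\]
\end{pro}

\begin{pro}\label{pro:sup}
There are universal $\alpha,C_2>0$, and $c_0=c_0(p)>0$, with the following property. Let $0<a_1\le1$ and $0<s_1\le c_0/\norm\nin_\infty$, and set $\Lambda=C_2a_1^{-1/\alpha}/s_1$. If
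\[
D(t,s_1)\ge a_1\ \text{ on }[0,t_1],\qquad\eta\,s_1^{1/2}\Lambda^{1/p}\le c_0a_1,
\]
then $\norm{n(t)}_\infty<\Lambda$ on $[0,t_1]$.
\end{pro}

Both propositions rest on the next identity.

\begin{lem}\label{lem:identity}
At every maximizer $X$,
\begin{equation}\label{identity}
s\,\partial_t\theta=P-\frac{\Theta D}{8\pi}+\frac J{16\pi s}+O\big(P(M-\Theta)\big)+O\big(\eta\,s^{1/2}\norm n_\infty^{1/p}\big).
\end{equation}
\end{lem}
\begin{proof}
Test \eqref{PKS} with $sg$. The diffusion contributes $P-\Theta$. The flow contributes at most $s\eta\norm{\nabla g}_\infty\norm n_{p'}$, which is the last error term.

For the remaining term, translate and rescale so that $X=0$ and $4s=1$. After symmetrization it equals $\frac1{8\pi}\iint k\,n(x)n(y)$, where
\begin{equation}\label{k}
k(x,y)=\frac{(xg(x)-yg(y))\cdot(x-y)}{|x-y|^2}.
\end{equation}
Apply Lemma \ref{lem:kernel}. The term $\mathcal L$ there integrates to zero by \eqref{center}. Therefore
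\[
\iint k\,n(x)n(y)=\Theta^2+2J+O\big(P(M-\Theta)\big).
\]
Undoing the scaling gives \eqref{identity}.
\end{proof}

\subsection{Estimates on $\tau$ and $a$}
We prove Proposition \ref{pro:inertia}. The only term in \eqref{identity} that can make $a$ decay quickly is $J$. We show that $J$ is nearly the same on many scales, and that it must then be small on average in time.

Fix an integer $N\ge324/\nu$, and define $\kappa$ by $\log\frac1{2\kappa}=4(N+1)$. The constant $\delta$ will be small depending on $\kappa$ and $\nu$. Let $J_*$ be the value of $J$ at $s=\tau/2$, for some choice of maximizer.

\begin{lem}\label{lem:J}
If $\kappa\tau\le s'\le\tau/2$, then the value $J'$ at scale $s'$, for any maximizer, satisfies
\[
J_*\le2J'+C\kappa^{-1}\delta a\tau .
\]
\end{lem}
\begin{proof}
Unprimed quantities refer to $s=\tau/2$, and primed ones to $s'$. By Lemma \ref{lem:concave}, $sP$ and $s'P'$ are at most $2a\tau$. Likewise $M-\Theta$ and $M-\Theta'$ are at most $\delta/\kappa$. Using \eqref{center} at both scales,
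\[
(X'-X)\int gg'n=-\int(x-X)\,g\,(1-g')\,n+\int(x-X')\,g'\,(1-g)\,n .
\]
We have $\int gg'n\ge M-2\delta/\kappa\ge1$. The Cauchy-Schwarz inequality thus gives $|X-X'|^2\le C\kappa^{-1}\delta a\tau$.

Next insert $1\le g'(x)g'(y)+(1-g'(x))+(1-g'(y))$ into $J_*$. In the first term use $d^2\le2d'^2+2|X-X'|^2$. In the second use $d\le|y-X|$, and in the third $d\le|x-X|$. This gives
\[
J_*\le2J'+2M^2|X-X'|^2+8sP(M-\Theta'),
\]
and the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pro:inertia}]
Along a Lipschitz curve $s=s(t)$, the derivative of $\Theta$ may be computed for almost every $t$ by freezing $X$ at any maximizer. Applying this to $\Theta(t,\tau(t))=8\pi$ gives $\dot\tau P=-\tau\partial_t\theta$. By \eqref{identity}, \eqref{H} and Lemma \ref{lem:concave}(c),
\[
\dot\tau=-1-\frac J{16\pi\tau P}+O(\delta)\qquad\text{at }s=\tau .
\]
Since $0\le J\le32\pi\tau P$, for small $\delta$ we obtain
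\begin{equation}\label{taudot}
-4\le\dot\tau\le-1+C\delta\le-\tfrac12 .
\end{equation}

For $z\in[\kappa,\frac12]$ let $s=z\tau(t)$ and $D_z(t)=D(t,z\tau(t))$. Lemma \ref{lem:concave} bounds both $D^2$ and $P(M-\Theta)$ by $2z^{-2}\delta a$. So \eqref{identity} and \eqref{H} give
\begin{equation}\label{ray}
s\dot D_z=D-P-z\dot\tau P-\frac J{16\pi s}+O(z^{-2}\delta a).
\end{equation}
At $z=\frac12$ we have $D=a$, and $(1+\dot\tau/2)P\le(1+C\delta)a$ by \eqref{taudot} and $P\le2a$. With $j=J_*/(4\pi\tau a)$, this yields
\begin{equation}\label{adot}
\tau\,\dot a/a\ge-j-C\delta .
\end{equation}

To control $j$, let
\[
A(t)=\int_\kappa^{1/2}zD_z(t)\,dz,\qquad\text{so that}\qquad\frac a{16}\le A\le\frac a2
\]
by Lemma \ref{lem:concave}(b). Integrate \eqref{ray} in $z$. The left side gives $\tau\dot A$. Since $D-P=\partial_s(sD)$, this term contributes at most $a/2$. Since $|z\dot\tau P|\le8a$, the next term contributes at most $4a$. Bound $J$ from below by Lemma \ref{lem:J}. For $\delta$ small depending on $\kappa$, we find
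\[
\tau\dot A\le5a-\frac{ja}8\log\frac1{2\kappa},\qquad\text{hence}\qquad\tau\,\dot A/A\le80-(N+1)j .
\]
Subtracting \eqref{adot} gives $\tau\frac d{dt}\log(A/a)\le81-Nj$. Combining this with \eqref{adot} eliminates $j$:
\[
\frac d{dt}\Big(\log a-\frac1N\log\frac Aa\Big)\ge-\frac{81/N+C\delta}\tau\ge-\frac\nu{2\tau}\ge\nu\,\frac{\dot\tau}\tau .
\]
Integrate, and use that $A/a\in[\frac1{16},\frac12]$ and $8^{-1/N}\ge\frac12$.
\end{proof}

\subsection{$L^\infty$ control}
\begin{proof}[Proof of Proposition \ref{pro:sup}]
By \eqref{identity} and $J\le4sP\Theta$, there is a universal $C_3$ with
\begin{equation}\label{upper}
s\,\partial_t\theta\le C_3P-\Theta\Big(1-\frac\Theta{8\pi}\Big)+C\eta\,s^{1/2}\norm n_\infty^{1/p}.
\end{equation}
Set $\alpha=1/(2C_3)$, and define
\[
\Phi(s)=\frac{8\pi(s/\sigma)^\alpha}{1+(s/\sigma)^\alpha},\qquad\sigma=s_1\Big(\frac{a_1}{8\pi}\Big)^{1/\alpha}.
\]
Then $s\Phi'=\alpha\Phi(1-\Phi/8\pi)$ and $a_1/2<8\pi-\Phi(s_1)<a_1$.

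Let $\vartheta\in(0,1)$ be a small universal constant, chosen below. Define $h<s_1$ by $\Phi(h)=\vartheta$, and put $\Lambda=\vartheta/h$. This has the stated form and fixes $C_2$. For $c_0$ small we have $\norm\nin_\infty\le\Lambda/4$, and $\Theta(0,s)\le4\pi s\norm\nin_\infty<\vartheta$ for $s\le s_1$.

Suppose that $t_2\le t_1$ is the first time at which $\norm n_\infty=\Lambda$. We claim that $\Theta<\Phi$ on $[0,t_2]\times[h,s_1]$. This holds for $t=0$ and for $s=s_1$. At a first point of equality, and at a maximizer $X$, we would have $\partial_t\theta\ge0$ and $P\le s\Phi'$. The latter also holds at the left endpoint $s=h$. Then \eqref{upper} would give
\[
0\le-\frac12\Phi\Big(1-\frac\Phi{8\pi}\Big)+Cc_0a_1\le-\frac{\vartheta a_1}{32\pi}+Cc_0a_1,
\]
which is false for $c_0$ small. This proves the claim.

Now apply Duhamel's formula on $[\max(0,t_2-h),t_2]$. The linear term is at most $\Lambda/4$. Indeed, this is clear if $t_2\le h$, and otherwise
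\[
\norm{e^{h\Delta}n(t_2-h)}_\infty=\frac{\Theta(t_2-h,h)}{4\pi h}\le\frac\Lambda{4\pi}.
\]
Using \eqref{Riesz} and $\norm{\nabla e^{t\Delta}f}_\infty\le Ct^{-1/2-1/p}\norm f_p$, we obtain
\[
\Lambda\le\frac\Lambda4+C(h\Lambda)^{1/2}\Lambda+C(p)\,\eta\,h^{1/2-1/p}\Lambda
\le\Big(\frac14+C\vartheta^{1/2}+\frac{C(p)c_0}\vartheta\Big)\Lambda .
\]
Choosing first $\vartheta$ and then $c_0$ small gives a contradiction.
\end{proof}

\subsection{Remainder of the proof of Theorem \ref{thm:sharp}}
Since $p>2$, we can fix $\nu\in(0,1)$ with
\begin{equation}\label{nu}
\nu+\frac\nu{\alpha p}\le\frac12-\frac1p .
\end{equation}
Take $\delta$ from Proposition \ref{pro:inertia}. For small $\eta$, \eqref{H} holds strictly at $t=0$. Suppose it holds on $[0,t_1]$, and set
\[
r=\frac{\tau(t_1)}{\tau_0}\le1,\qquad a_1=\frac12a_0r^\nu,\qquad s_1=r\min\Big(\frac{\tau_0}2,\frac{c_0}{\norm\nin_\infty}\Big).
\]
Here $a_1\le1$ by Lemma \ref{lem:concave}(a). For $t\le t_1$, Proposition \ref{pro:inertia} gives $s_1\le\tau(t)/2$ and $D(t,s_1)\ge a(t)\ge a_1$.

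The number $\Lambda$ of Proposition \ref{pro:sup} is a constant multiple of $r^{-1-\nu/\alpha}$. By \eqref{nu},
\[
\frac{\eta\,\tau(t_1)^{1/2}\Lambda^{1/p}}{a_1}=K\eta\,r^{\frac12-\frac1p-\frac\nu{\alpha p}-\nu}\le K\eta,
\]
where $K$ depends only on $p$, and continuously on $\tau_0$, $a_0$ and $\norm\nin_\infty$.

Assume $K\eta\le\min(c_0,\delta/2)$. Then Proposition \ref{pro:sup} applies, and shows that \eqref{H} holds at $t_1$ with $\delta/2$ in place of $\delta$. By continuity, \eqref{H} holds on all of $[0,T_*)$. Therefore
\[
0<\tau(t)\le\tau_0-t/2,\qquad\text{and so}\qquad T_*\le2\tau_0 .
\]
The quantities $\tau_0$, $a_0$ and $\norm\nin_\infty$ depend continuously on $\nin\in\D$. This proves (a).

For (b), fix $f$, $\mathcal N$ and $\eta$ as in (a). The scaling \eqref{scaling} multiplies $\norm u_{\U^p}$ by $\ell^{1-2/p}$, so the rescaled flow has norm at most $\eta$ for small $\ell$. Then every datum $\ell^{-2}\tilde f(\cdot/\ell)$ with $\tilde f\in\mathcal N$ blows up under the flow $u$. \qed

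\appendix
\section{Appendix}
\subsection{Local theory}
A \emph{bounded solution} of \eqref{PKS} on $[0,T]$ is a nonnegative distributional solution in
\[
L^\infty(0,T;L^1\cap L^\infty)\cap L^2(0,T;H^1)\cap C([0,T];L^2).
\]
The solutions of \eqref{closed} belong to this class, since their flux $nb$ is in $L^2_{t,x}$.

\begin{lem}\label{lem:local}
Let $2\le p\le\infty$, $u\in\U^p$ and $\nin\in\D$.
\begin{itemize}
\item[(a)] There is a unique maximal bounded solution. It conserves mass, and $\norm n_\infty$ is unbounded on $[0,T_*)$ if $T_*<\infty$. If $p>2$, then $n\in C([0,T_*);\D)$ and Duhamel's formula holds.
\item[(b)] On $[0,T]\subset[0,T_*)$, $\norm n_\infty$ is bounded in terms of $M$, $\norm\nin_\infty$ and $\sup_{[0,T]}\norm n_2$, independently of $u$.
\item[(c)] $T_*$ is lower semicontinuous on $\U^2\times\D$.
\end{itemize}
\end{lem}
\begin{proof}
Testing with cutoff functions gives conservation of mass. For $q\ge2$ we may test with $n^{q-1}$. The flow drops out, because $n^q\in W^{1,p'}$ for almost every $t$. Thus
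\[
\frac d{dt}\int n^q+\frac{4(q-1)}q\int|\nabla n^{q/2}|^2\le(q-1)\int n^{q+1}.
\]
Letting $q\to\infty$ shows that $\norm n_\infty$ at most doubles in time $1/(2\norm\nin_\infty)$. Moreover,
\[
\int n^{q+1}\le C\norm n_2\norm{n^{q/2}}_2\norm{n^{q/2}}_{H^1},
\]
so (b) follows by the standard Moser-Alikakos iteration \cite{Ali}; compare \cite[Proposition 9.1]{KX}.

Let $n_1,n_2$ be bounded solutions with flows $u_1,u_2$. Put $\zeta=n_1-n_2$ and $y=\norm\zeta_2^2$. On the plane, splitting the kernel of $\nabla c$ at radii $1$ and $R\ge2$ gives
\[
\norm{n_2\nabla(c_1-c_2)}_2\le C\big(\norm\zeta_2\sqrt{\log R}+R^{-1}\big),
\]
where $C$ depends on the $L^1\cap L^\infty$ bounds. On the torus the left side is at most $C\norm\zeta_2$. Take $R=2+y^{-1/2}$ and test the equation for $\zeta$ with $\zeta$. Since $\int\zeta u_1\cdot\nabla\zeta=0$, we get
\begin{equation}\label{Osgood}
\dot y\le Cy\log(2+1/y)+C\norm{u_1-u_2}_p^2 .
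\end{equation}
By Osgood's lemma, this gives uniqueness. It also gives continuous dependence in $C_tL^2$ among uniformly bounded solutions.

For $p>2$, existence follows by contraction in Duhamel's formula. For $p=2$, mollify $u$ and pass to the limit, using \eqref{Osgood} and the flow-independent bounds above. The construction works for nonnegative data in $L^1\cap L^\infty$, on a time interval determined by $\norm\nin_\infty$. This proves (a).

For (c), let $(u_k,n_{\mathrm{in},k})\to(u,\nin)$ and $T<T_*(u,\nin)$. Consider the largest initial subinterval of $[0,T]$ on which $n_k$ exists and $\norm{n_k-n}_2\le1$. By (b), $n_k$ is bounded there uniformly in $k$. By \eqref{Osgood}, $\norm{n_k-n}_2\le\frac12$ there for large $k$. So this interval is all of $[0,T]$, and $T_*(u_k,n_{\mathrm{in},k})>T$.
\end{proof}

\subsection{A kernel estimate}
Let $g(x)=e^{-|x|^2}$, let $k$ be given by \eqref{k}, and let $d$ be the distance from $0$ to the line through $x$ and $y$. Put
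\[
\chi(y)=\frac{1-g(y)}{|y|^2}\,y,\qquad\mathcal L(x,y)=g(x)\,x\cdot\chi(y)+g(y)\,y\cdot\chi(x)-g(x)g(y)\,x\cdot y .
\]

\begin{lem}\label{lem:kernel}
The symmetric function $\mathcal R=k-g(x)g(y)(1+2d^2)+\mathcal L$ satisfies
\[
|\mathcal R(x,y)|\le C|x|^2g(x)\,(1-g(y))\qquad\text{for }|x|\le|y|,\ x\ne y .
\]
\end{lem}
\begin{proof}
Let $e=(x-y)/|x-y|$, $\xi=x\cdot e$ and $\zeta=y\cdot e$. Then $|x|^2=\xi^2+d^2$, $|y|^2=\zeta^2+d^2$ and $x\cdot y=\xi\zeta+d^2$. Also
\begin{equation}\label{kformula}
k=e^{-d^2}\,\frac{\xi e^{-\xi^2}-\zeta e^{-\zeta^2}}{\xi-\zeta}=g(x)g(y)\,e^{d^2}\big(1-\xi\zeta\,G(\xi,\zeta)\big),
\end{equation}
where $G=\frac{F(\xi)-F(\zeta)}{\xi-\zeta}$ and $F(\xi)=(e^{\xi^2}-1)/\xi$.

\emph{Case $|y|\le2$.} The function $G$ is smooth and even, so $G(\xi,\zeta)=G(0,\zeta)+O(|x||y|)$. Let $E=(e^{|y|^2}-1)/|y|^2$. Then $G(0,\zeta)=E+O(d^2)$ and $E=1+O(|y|^2)$. Since $d\le|x|$,
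\[
e^{d^2}(1-\xi\zeta G)=1+2d^2-E\,x\cdot y+O(|x|^2|y|^2).
\]
Now $g(y)Ey=\chi(y)$ and $\chi(x)-g(x)x=O(|x|^3)$. Hence $\mathcal R=O(|x|^2|y|^2)$.

\emph{Case $|y|\ge2$ and $|x|\le1$.} The second derivatives of $k$ in $x$ are bounded uniformly in $y$. Taylor's formula gives $k=g(y)-x\cdot\chi(y)+O(|x|^2)$. Also $g(x)g(y)(1+2d^2)=g(y)+O(|x|^2)$ and $\mathcal L=x\cdot\chi(y)+O(|x|^3)$. Hence $\mathcal R=O(|x|^2)$.

\emph{Case $|x|\ge1$.} Use the first formula in \eqref{kformula}, noting that $|\xi|\le|\zeta|$. If $\xi\zeta\le0$, the quotient is a convex combination of $e^{-\xi^2}$ and $e^{-\zeta^2}$. Otherwise it is at most $C(1+\xi^2)e^{-\xi^2}$ in absolute value, by the mean value theorem. So $|k|\le C|x|^2g(x)$. The other terms of $\mathcal R$ obey the same bound, because $\chi$ is bounded and $|y|g(y)\le|x|g(x)$.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{Ali} N. D. Alikakos, $L^p$ bounds of solutions of reaction-diffusion equations, \emph{Comm. Partial Differential Equations} 4 (1979).
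\bibitem{BH} J. Bedrossian and S. He, Suppression of blow-up in Patlak-Keller-Segel via shear flows, \emph{SIAM J. Math. Anal.} 49 (2017), 4722--4766; erratum, 50 (2018), 6365--6372.
\bibitem{BCM} A. Blanchet, J. A. Carrillo and N. Masmoudi, Infinite time aggregation for the critical Patlak-Keller-Segel model in $\R^2$, \emph{Comm. Pure Appl. Math.} 61 (2008).
\bibitem{BDP} A. Blanchet, J. Dolbeault and B. Perthame, Two-dimensional Keller-Segel model: optimal critical mass and qualitative properties of the solutions, \emph{Electron. J. Differential Equations} (2006), no. 44.
\bibitem{CGMN} C. Collot, T.-E. Ghoul, N. Masmoudi and V. T. Nguyen, Refined description and stability for singular solutions of the 2D Keller-Segel system, \emph{Comm. Pure Appl. Math.} 75 (2022).
\bibitem{CKRZ} P. Constantin, A. Kiselev, L. Ryzhik and A. Zlato\v s, Diffusion and mixing in fluid flow, \emph{Ann. of Math.} 168 (2008).
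\bibitem{CWW} S. Cui, L. Wang and W. Wang, Suppression of blow-up for the 3D Patlak-Keller-Segel-Navier-Stokes system via the Couette flow, \emph{J. Math. Pures Appl.} 210 (2026), 103874.
\bibitem{FT} N. Fournier and Y. Tardy, A simple proof of non-explosion for measure solutions of the Keller-Segel equation, \emph{Kinet. Relat. Models} 16 (2023).
\bibitem{HT} S. He and E. Tadmor, Suppressing chemotactic blow-up through a fast splitting scenario on the plane, \emph{Arch. Ration. Mech. Anal.} 232 (2019), 951--986.
\bibitem{HTZ} S. He, E. Tadmor and A. Zlato\v s, On the fast spreading scenario, arXiv:2104.00701.
\bibitem{HKY} Z. Hu, A. Kiselev and Y. Yao, Suppression of chemotactic singularity by buoyancy, arXiv:2305.01036.
\bibitem{IXZ} G. Iyer, X. Xu and A. Zlato\v s, Convection-induced singularity suppression in the Keller-Segel and other non-linear PDEs, \emph{Trans. Amer. Math. Soc.} 374 (2021).
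\bibitem{KM} C. E. Kenig and F. Merle, Global well-posedness, scattering and blow-up for the energy-critical, focusing, non-linear Schr\"odinger equation in the radial case, \emph{Invent. Math.} 166 (2006).
\bibitem{KX} A. Kiselev and X. Xu, Suppression of chemotactic explosion by mixing, \emph{Arch. Ration. Mech. Anal.} 222 (2016).
\bibitem{Miz} N. Mizoguchi, Refined asymptotic behavior of blowup solutions to a simplified chemotaxis system, \emph{Comm. Pure Appl. Math.} 75 (2022).
\bibitem{PQS} P. Pol\'a\v cik, P. Quittner and Ph. Souplet, Singularity and decay estimates in superlinear problems via Liouville-type theorems, I, \emph{Duke Math. J.} 139 (2007).
\bibitem{RS} P. Rapha\"el and R. Schweyer, On the stability of critical chemotactic aggregation, \emph{Math. Ann.} 359 (2014).
\bibitem{WWZ} W. Wang, D. Wei and Z. Zhang, Critical mass threshold for the 2D Patlak-Keller-Segel-Navier-Stokes system, arXiv:2606.02070.
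\bibitem{Wei} D. Wei, Global well-posedness and blow-up for the 2-D Patlak-Keller-Segel equation, \emph{J. Funct. Anal.} 274 (2018).
\bibitem{Winkler} M. Winkler, Can fluid interaction influence the critical mass for taxis-driven blow-up in bounded planar domains?, \emph{Acta Appl. Math.} 169 (2020).
\bibitem{ZZZ} L. Zeng, Z. Zhang and R. Zi, Suppression of blow-up in Patlak-Keller-Segel-Navier-Stokes system via the Couette flow, \emph{J. Funct. Anal.} 280 (2021), 108967.
\end{thebibliography}

\end{document}
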